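\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
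\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\PR}{\mathsf{Pr}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\skcat}{\mathsf{skcat}}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Ansular Functors Beyond Handlebodies: A Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A ribbon Grothendieck-Verdier category, or more generally a cyclic framed $E_2$-algebra, determines invariants of three-dimensional handlebodies, its ansular functor. For finite ribbon categories, M\"uller and Woike identified these invariants with admissible skein modules, which exist for all three-manifolds. We determine exactly when an ansular functor extends to all compact oriented three-manifolds compatibly with gluing, the values being taken up to isomorphism. This happens if and only if the Higman map from the factorization homology of the annulus to the Drinfeld center is an equivalence, and the extension is then unique. For a tensor ideal in any ribbon category, the extension is the admissible skein module. On handlebodies this comparison respects the handlebody group and the skein algebra, without finiteness or unimodularity. For finite categories with exact monoidal product, the criterion is equivalent to rigidity. In general it is not: every non-semisimple finite ribbon category gives rise to a finite ribbon Grothendieck-Verdier category with non-dualizable projective objects whose ansular functor extends.
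\end{abstract}

\tableofcontents

\section{Introduction and summary}

Skein theory assigns a vector space to a three-manifold by drawing ribbon graphs labeled by a ribbon category and imposing the relations that hold in a cube \cite{turaev,walker}. For non-semisimple categories one uses the \emph{admissible skein modules} of Costantino, Geer and Patureau-Mirand \cite{asm}, whose labels come from a tensor ideal. Both versions need duals, because a ribbon has to be able to turn around.

Less is needed if the three-manifold is a handlebody. Fix an algebraically closed field $k$, and let $\PR$ be the symmetric monoidal bicategory of presentable $k$-linear categories and cocontinuous functors. The input is a \emph{cyclic framed $E_2$-algebra} in $\PR$. By \cite{cyclic}, this consists of the following:
\begin{itemize}
\item A monoidal category $\cA\in\PR$ with product $\mu=\otimes$, unit $I$, braiding $c$ and balancing $\theta$. \emph{We assume throughout that $\cA$ is abelian.}
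\item A cocontinuous functor $\eps:\cA\to\Vect$ such that the pairing $\kappa(X,Y)=\eps(X\otimes Y)$ exhibits $\cA$ as its own dual in $\PR$, and such that $\eps(\theta_X\otimes\id_Y)=\eps(\id_X\otimes\theta_Y)$.
\end{itemize}
The finite examples are the ind-completions of finite ribbon Grothendieck-Verdier categories \cite{bd}, with $\eps(X)=\cA(X,K)^*$ for $X$ of finite length and $K$ the dualizing object. No object is required to have a dual. Nevertheless, $\cA$ determines an \emph{ansular functor} $\hA$, a system of handlebody group representations compatible with gluing along disks \cite{mwansular}. Brochier and Woike \cite{bw} refine its value on a handlebody $H$ to a functor
\[ \Phi(H):\int_{\partial H}\cA\longrightarrow\Vect \]
on the factorization homology of the boundary. This refinement encodes the action of the skein algebra.

Our starting point is the comparison theorem of M\"uller and Woike \cite[Theorem~3.5]{mw}. For a finite ribbon category with distinguished invertible object $\alpha$, it identifies the admissible skein modules of handlebodies with the ansular functor for the dualizing object $\alpha^{-1}$. For unimodular categories, they also compare the functors $\Phi(H)$, and they deduce that pairing these functors along a Heegaard splitting gives an invariant of closed three-manifolds \cite[Theorem~3.9 and Corollary~3.11]{mw}.

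Both sides have been developed in greater generality. Admissible skein modules for arbitrary tensor ideals satisfy excision \cite{rst,bh}, and their skein categories compute factorization homology \cite{bh}. Yeral \cite{yeral} and M\"uller, Woike and Yeral \cite{mwy} obtain cyclic framed $E_2$-algebras from non-finite ribbon categories. The categories in these results are \emph{cp-rigid} \cite{bjs}: they have enough compact projective objects, and all of these have duals. It is suggested in the introduction of \cite{mw} that rigidity is necessary for passing from handlebodies to all three-manifolds. A similar expectation for fully extended theories is recorded in \cite{bh}.

In this article we find the exact condition, and it is weaker than cp-rigidity. An \emph{extension of $\hA$ to all three-manifolds} assigns to each compact oriented $M$ a functor $\Theta(M):\int_{\partial M}\cA\to\Vect$, up to isomorphism, that agrees with $\Phi$ on handlebodies and satisfies excision along all compact surfaces (Definition~\ref{defext}). The obstruction is visible on the solid torus. Viewed as a thickened annulus, it defines a functor
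\[ \Psi:\int_{S^1\times[0,1]}\cA\longrightarrow Z(\cA) \]
to the Drinfeld center, the \emph{Higman map}. We call $\cA$ \emph{smooth} if there is a cocontinuous $\cA$-bimodule functor $\delta:\cA\to\cA\boxtimes\cA$ together with an epimorphism $\mu\delta\to\id_\cA$ of bimodule functors.

\begin{restated}{Theorem~\ref{thmext}}[Extension result]
For a cyclic framed $E_2$-algebra $\cA$ in $\PR$, the following are equivalent:
\begin{pnum}
\item The ansular functor $\hA$ extends to all three-manifolds.
\item The Higman map $\Psi$ is an equivalence.
\item $\cA$ is smooth.
\end{pnum}
In this case the extension is unique. It is part of a symmetric monoidal functor from the three-dimensional bordism category to the opposite of the homotopy category of $\PR$ that sends a closed surface $\Sigma$ to $\int_\Sigma\cA$.
\end{restated}

Condition (iii) involves neither the braiding, nor the balancing, nor the dualizing object. One would expect two conditions, one for $2$-handles and one for $3$-handles. We show that the second follows from the first (Proposition~\ref{propretract}). The value on a closed manifold can be read off from any Heegaard diagram, and it is finite-dimensional if $\cA$ is finite (Corollary~\ref{corheegaard}).

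Where skein theory is available, it computes the extension. The next result removes the finiteness and unimodularity assumptions from the comparison results of \cite{mw}.

\begin{restated}{Theorem~\ref{thmcomp}}[Comparison result]
Let $\cI$ be a tensor ideal in an essentially small linear ribbon category, and let $\cA$ be its free cocompletion. Then $\cA$ is a smooth cyclic framed $E_2$-algebra, and $\Theta(M)$ is the admissible skein module of $M$ for every three-manifold $M$. On handlebodies, the comparison is an equivalence of ansular functors and respects the actions of the handlebody group and of the skein algebra.
\end{restated}

Finally, we settle the relation to rigidity. The expectation of \cite{mw} is correct under an additional hypothesis, and false without it, even for finite categories.

\begin{restated}{Theorem~\ref{thmrigid} and Corollary~\ref{corexact}}
A cyclic framed $E_2$-algebra $\cA$ with enough compact projective objects is cp-rigid if and only if $\hA$ extends to all three-manifolds and the compact projective objects are closed under $\otimes$. A finite ribbon Grothendieck-Verdier category with exact monoidal product is rigid if and only if its ansular functor extends.
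\end{restated}

\begin{restated}{Theorem~\ref{thmexample}}
Every non-semisimple finite ribbon category gives rise to a finite ribbon Grothendieck-Verdier category with $\operatorname{End}(I)=k$ that has a projective object without a dual, and whose ansular functor extends to all three-manifolds.
\end{restated}

Several ingredients come from earlier work. The equivalence of (ii) and (iii) categorifies Higman's separability criterion for Frobenius algebras \cite{higman}. A categorified Higman pairing was introduced in \cite{mwsing}, and its non-degeneracy in the cp-rigid case is proved in \cite[Section~6]{mwy}. Building a field theory handle by handle from non-degenerate pairings is the strategy of \cite{walker,lurie,cghp}; as in \cite{cghp}, we implement it with Juh\'asz's presentation of the bordism category \cite{juhasz}. The proof of Proposition~\ref{propretract} is a variant of the handle slide argument familiar from \cite{lyu}. The proof of Theorem~\ref{thmcomp} on handlebodies follows \cite{mw}.

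Let us also say what is not proved here. For a general smooth $\cA$, we construct $\Theta(M)$ only up to isomorphism. We expect an action of the mapping class group of $M$, but we have one only if $M$ is a handlebody or $\cA$ is as in Theorem~\ref{thmcomp}. Moreover, the unit in the examples of Theorem~\ref{thmexample} is not simple. We do not know whether a finite example with simple unit exists.

\section{Ansular functors, factorization homology and local maps}

Manifolds are smooth, compact and oriented, diffeomorphisms preserve the orientation, and $\bar\Sigma$ is $\Sigma$ with the opposite orientation. Handlebodies may be disconnected. We write $D$ for the disk, $C=S^1\times[0,1]$ for the annulus and $B$ for the three-dimensional ball. A \emph{functional} on $\mathcal M\in\PR$ is a cocontinuous linear functor $\mathcal M\to\Vect$, and $\mathcal M^*$ is the category of functionals. Module functors are cocontinuous.

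Fix a cyclic framed $E_2$-algebra $\cA$. We write the copairing of $\kappa$ in Sweedler notation as $\Delta=\Delta'\boxtimes\Delta''$. We will use three facts.
\begin{itemize}
\item \emph{Factorization homology} \cite{af}. The category $\cF(\Sigma)=\int_\Sigma\cA$ is the colimit of the categories $\cA^{\boxtimes n}$ over all embeddings $\varphi:D^{\sqcup n}\to\Sigma$; the structure functors are denoted by $\varphi_*$. It is functorial for embeddings and isotopies and sends $\sqcup$ to $\boxtimes$. The empty embedding defines an object $\cO_\Sigma\in\cF(\Sigma)$. If a surface is glued from $S$ and $E$ along $\partial S$, then
\begin{equation}\label{eqexcision}
\cF(S\cup E)\simeq\cF(S)\boxtimes_{\cF(\partial S\times[0,1])}\cF(E)\,,
\end{equation}
where the algebra structure on $\cF(\partial S\times[0,1])$ comes from stacking. There is an analogous formula for gluing along arcs.
\item \emph{Ansular functors} \cite[Theorems~5.7 and 5.9]{mwansular}. An ansular functor assigns a functional on $\cA^{\boxtimes n}$ to every handlebody with $n$ disks embedded in its boundary. It is functorial for isotopy classes of diffeomorphisms, and it comes with associative isomorphisms that express gluing along a pair of disks as the insertion of $\Delta$. Restriction to genus zero is an equivalence between ansular functors and cyclic framed $E_2$-algebras. The ansular functor $\hA$ sends a ball with disks labeled $X_1,\dots,X_n$ along an equator to $\eps(X_1\otimes\dots\otimes X_n)$.
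\item \emph{The functionals $\Phi$} \cite[Section~4]{bw}. For a handlebody $H$, let $H^\varphi$ be $H$ with the disks given by $\varphi:D^{\sqcup n}\to\partial H$. The functionals $\hA(H^\varphi)$ form a cocone and hence define a functional $\Phi(H)$ on $\cF(\partial H)$ with $\Phi(H)\varphi_*\cong\hA(H^\varphi)$. It is compatible with diffeomorphisms and disjoint unions.
\end{itemize}

\begin{definition}
Let $S$ and $S'$ be surfaces whose boundaries are identified. A \emph{local map} $f:\cF(S')\to\cF(S)$ is a module functor over $\cF(\partial S\times[0,1])$.
\end{definition}

By \eqref{eqexcision}, a local map induces functors $\cF(S'\cup E)\to\cF(S\cup E)$, which we also call $f$. Local maps applied to disjoint subsurfaces commute up to isomorphism.

If $S$ has no closed component, then $S\times[0,1]$ is a handlebody with boundary $S\cup\bar S$. By \eqref{eqexcision}, the functional $\Phi(S\times[0,1])$ amounts to a module functor
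\[ \Psi_S:\cF(S)\longrightarrow\cF(\bar S)^* . \]
For $S=D$ this is the equivalence $\cA\simeq\cA^*$ given by $\kappa$. Since $\cA$ is dualizable, $\Psi_{D\sqcup D}$ is an equivalence as well.

\begin{lemma}\label{lemrecog}
Suppose that $\Psi_S$ is an equivalence. Then $f\mapsto\Phi(S\times[0,1])\circ f$ is a bijection from isomorphism classes of local maps $\cF(S')\to\cF(S)$ to isomorphism classes of functionals on $\cF(S'\cup\bar S)$.
\end{lemma}

\begin{proof}
By \eqref{eqexcision}, functionals on $\cF(S'\cup\bar S)$ are the same as module functors $\cF(S')\to\cF(\bar S)^*$. The map in question is composition with the equivalence of modules $\Psi_S$.
\end{proof}

The boundary of a $1$-handle is the union of an annulus and two disks. Let
\[ h_1:\cF(C)\longrightarrow\cF(D\sqcup D) \]
be the local map that corresponds to $\Phi(B)$ under Lemma~\ref{lemrecog}. The next lemma is the form in which we need the compatibility of $\Phi$ with gluing, see \cite[Section~4]{bw}.

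\begin{lemma}\label{lemonehandle}
If $H'$ arises from a handlebody $H$ by attaching a $1$-handle, then $\Phi(H')\cong\Phi(H)\circ h_1$.
\end{lemma}

\begin{proof}
Write $\partial H=E\cup(D\sqcup D)$ and $\partial H'=E\cup C$. By \eqref{eqexcision}, $\cF(\partial H')$ is the colimit of a bar construction with terms $\cF(E)\boxtimes\cF(C\sqcup C)^{\boxtimes p}\boxtimes\cF(C)$. The $p$-th term corresponds to cutting $H'$ along $p+1$ pairs of parallel disks into $H$, $2p$ solid cylinders and the handle. The gluing isomorphisms of $\hA$ are natural in the disks embedded in the remaining boundary of these pieces. They therefore identify the restriction of $\Phi(H')$ to the $p$-th term with the composite of the functors that the pieces define, where $\Delta$ is used to turn inputs into outputs.

The handle defines $h_1$. A solid cylinder defines the action of $\cF(C)$ on $\cF(D)=\cA$, because on disks both are given by the same framed $E_2$-operations. Hence the composite is the restriction of $\Phi(H)\circ h_1$. The face maps omit a pair of cuts, so these isomorphisms are compatible with them by the associativity of gluing, and they descend to the colimit.
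\end{proof}

\section{The Higman map}

Put $\cT=\cF(C)$, and let $\tr:\cA\to\cT$ be induced by a disk on the core circle. The \emph{Higman map} is $\Psi=\Psi_C:\cT\to\cF(\bar C)^*$. We first describe it algebraically.

We regard $\cA$-bimodules as left modules over $\cR=\cA\boxtimes\cA^{\otimes\text{-op}}$. The free module $\cR$ is $\cA\boxtimes\cA$ with the outer actions. Let $\cA^!=\Fun_\cR(\cA,\cR)$ be the category of bimodule functors $\cA\to\cA\boxtimes\cA$, a right $\cR$-module through the inner actions. Evaluation at $I$ identifies $\Fun_\cR(\cA,\cA)$ with the Drinfeld center $Z(\cA)$, whose objects are pairs $(N,\sigma)$ with a half braiding $\sigma_Y:Y\otimes N\to N\otimes Y$. The forgetful functor $Z(\cA)\to\cA$ is cocontinuous and conservative. There is an evaluation functor
\begin{equation}\label{eqev}
\cA^!\boxtimes_\cR\cA\longrightarrow\Fun_\cR(\cA,\cA)=Z(\cA)\,,\qquad \delta\boxtimes Y\longmapsto\delta(-)\cdot Y ,
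\end{equation}
which sends $\delta\boxtimes I$ to $\mu\delta$.

\begin{lemma}\label{lemalg}
There are equivalences $\cT\simeq\cA^!\boxtimes_\cR\cA$ and $\cF(\bar C)^*\simeq Z(\cA)$ with the following properties:
\begin{pnum}
\item $\Psi$ becomes the evaluation functor \eqref{eqev}. The objects $\tr(X)$ correspond to the objects $\delta\boxtimes I$, and they generate $\cT$ under colimits.
\item The restriction of $\Phi(B)$ to an equatorial annulus becomes the unit of $Z(\cA)$.
\item Inserting a disk labeled by $X$ next to a fixed boundary circle acts on $Z(\cA)$ by $-\otimes\widetilde X$. Here $\widetilde X$ is $X$ with the half braiding given by the braiding or by the reverse braiding, depending on the circle.
\end{pnum}
\end{lemma}

\begin{proof}
Cutting $C$ along two radial arcs gives $\cT\simeq\cA\boxtimes_\cR\cA$, with $\tr(X)=X\boxtimes I$. These objects generate the relative tensor product. The pairing $\kappa$ is symmetric and invariant, so it is an equivalence of bimodules $\cA\simeq\cA^*$. Hence
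\[ (\cA\boxtimes_\cR\cA)^*\simeq\Fun_\cR(\cA,\cA^*)\simeq Z(\cA)\,, \]
where $N\in Z(\cA)$ corresponds to $\tr(Y)\mapsto\eps(N\otimes Y)$. The unit corresponds to $\eps$ with its cyclic symmetry. This is the value of $\hA$ on a ball with disks along an equator, which proves (ii).

In the same way $\cR\simeq\cR^*$, and thus $\cA^!\simeq\Fun_\cR(\cA,\cR^*)\simeq\cA^*\simeq\cA$. Explicitly, $X\in\cA$ corresponds to the functor $\delta_X(Y)=(Y\otimes\Delta'\otimes X)\boxtimes\Delta''$. The bimodule structure of $\delta_X$, and the compatibility of $X\mapsto\delta_X$ with the inner actions, come from the two invariance isomorphisms
\begin{equation}\label{eqinv}
(Y\otimes\Delta')\boxtimes\Delta''\cong\Delta'\boxtimes(\Delta''\otimes Y)\,,\qquad
(\Delta'\otimes Y)\boxtimes\Delta''\cong\Delta'\boxtimes(Y\otimes\Delta'')\,.
\end{equation}
So \eqref{eqev} corresponds to the pairing $(\tr X,\tr Y)\mapsto\eps(\Delta'\otimes X\otimes\Delta''\otimes Y)$, with the cyclic invariance in $Y$ and in $X$ given by \eqref{eqinv}.

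Now cut the solid torus $C\times[0,1]$ along the product of a radial arc with $[0,1]$. The result is a ball. Along an equator of this ball, the two copies of the cutting disk alternate with the disks lying in $C\times\{1\}$ and those lying in $C\times\{0\}$. The gluing isomorphism therefore gives the same formula for $\Phi(C\times[0,1])$. To move a disk labeled $Y$ across the cut, we place it on a ball inserted into the cut and absorb this ball on either side. Depending on the annulus that contains the disk, this is one or the other isomorphism in \eqref{eqinv}. This proves (i).

Finally, a disk moving along the core passes a disk at the fixed boundary circle always on the same side. The insertion in (iii) is therefore the endofunctor of $\cA\boxtimes_\cR\cA$ induced by the bimodule functor $\widetilde X\otimes-$. Its dual is tensoring with $\widetilde X$.
\end{proof}

Recall that $\cA$ is \emph{smooth} if there are $\delta\in\cA^!$ and a morphism $\mu\delta\to\id_\cA$ of bimodule functors whose components are epimorphisms. Equivalently, for $W=\mu\delta(I)\in Z(\cA)$ there is a morphism
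\[ e:W\longrightarrow I \]
in $Z(\cA)$ that is an epimorphism in $\cA$.

\begin{proposition}\label{prophigman}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Psi$ is an equivalence.
\item There is an object $\omega\in\cT$ with $\Psi(\omega)\cong I$.
\item $\cA$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
The monoidal category $Z(\cA)=\Fun_\cR(\cA,\cA)$ acts on $\cT=\cA^!\boxtimes_\cR\cA$ from the left through $\cA$, and from the right by precomposition on $\cA^!$. We denote the actions by $\triangleright$ and $\triangleleft$. The functor $\Psi$ is linear for both. Moreover, there is a natural isomorphism
\begin{equation}\label{eqmorita}
\Psi(s)\triangleright t\cong s\triangleleft\Psi(t)\qquad\text{for }s,t\in\cT .
\end{equation}
Indeed, both sides are the image of $t\boxtimes s$ under the functor
\[ \cA^!\boxtimes_\cR\cA\boxtimes\cA^!\boxtimes_\cR\cA\longrightarrow\cA^!\boxtimes_\cR\cR\boxtimes_\cR\cA\simeq\cT \]
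that evaluates the two middle factors on each other. Under $\Psi$, the isomorphism \eqref{eqmorita} becomes the identification of both sides with the composite $\Psi(s)\Psi(t)$.

Clearly (a) implies (b). If (b) holds, then $N\mapsto N\triangleright\omega$ is an inverse of $\Psi$, because $\Psi(N\triangleright\omega)\cong N$ and $\Psi(s)\triangleright\omega\cong s\triangleleft\Psi(\omega)\cong s$. So (b) implies (a).

Assume (b), and let $\tr^R$ be the right adjoint of $\tr$. Since the objects $\tr(X)$ generate $\cT$, the counit $\tr(\tr^R\omega)\to\omega$ is an epimorphism. Cocontinuous functors preserve epimorphisms, so applying $\Psi$ and using Lemma~\ref{lemalg}~(i) gives (c).

Assume (c), and put $s=\delta\boxtimes I$, so that $\Psi(s)=W$. By \eqref{eqmorita}, we have two morphisms $e\triangleright s$ and $s\triangleleft e$ from $W\triangleright s$ to $s$. Let $\omega$ be their coequalizer. Then $\Psi(\omega)$ is the coequalizer of $e\otimes W$ and $W\otimes e$. We claim that this coequalizer is $e:W\to I$, which can be checked in $\cA$. Let $i:\ker e\to W$ be the kernel, and let $g$ be a morphism with $g(e\otimes W)=g(W\otimes e)$. Precomposing with $i\otimes W$ gives $0=g\,i\,(\ker e\otimes e)$. As $\ker e\otimes e$ is an epimorphism, $g\,i=0$. Hence $g$ factors uniquely through $e$, and (b) holds.
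\end{proof}

The object $\omega$ will account for $2$-handles. The next result accounts for $3$-handles. Filling one boundary circle of $\bar C$ with a disk gives a functor $\iota:\cF(\bar C)\to\cF(\bar D)$. It is a module functor for the action of $\cT$ at the other circle, and so is
\[ j=\iota^*\Psi_D:\cA=\cF(D)\longrightarrow\cF(\bar C)^*\simeq Z(\cA)\,. \]

\begin{proposition}\label{propretract}
If $\cA$ is smooth, there is a $\cT$-module functor $L:Z(\cA)\to\cA$ with $Lj\cong\id_\cA$ as module functors. The object $L(N)$ is a quotient of the underlying object of $N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemalg}~(ii) and (iii), $j(X)\cong\widetilde X$ naturally in $X$. In particular, $j$ is fully faithful. Replacing $c$ by the reverse braiding if necessary, we may assume that $\widetilde X$ has the half braiding $c_{-,X}$. We construct a left adjoint of $j$.

Write $\delta(I)=U\boxtimes V$ in Sweedler notation, so that $W=U\otimes V$. The half braiding $\phi_Y$ of $W$ is the image under $\mu$ of an isomorphism $(Y\otimes U)\boxtimes V\cong U\boxtimes(V\otimes Y)$, and
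\begin{equation}\label{eqcentral}
(e\otimes Y)\phi_Y=Y\otimes e\,.
\end{equation}
For $(N,\sigma)\in Z(\cA)$ define
\[ \beta_{U,V}=(c_{U,N}\otimes V)(U\otimes\sigma_V):W\otimes N\to N\otimes W\,,\qquad b_N=(N\otimes e)\beta_{U,V}:W\otimes N\to N\,. \]
Let $q_N:N\to L(N)$ be the coequalizer of $b_N$ and $e\otimes N$ in $\cA$.

The morphism $\beta_{U,V}$ is natural in $U\boxtimes V\in\cA\boxtimes\cA$, so $\beta_{U,V\otimes Y}(\phi_Y\otimes N)=(N\otimes\phi_Y)\beta_{Y\otimes U,V}$. The hexagon identities give
\[ \beta_{U,V\otimes Y}=(\beta_{U,V}\otimes Y)(W\otimes\sigma_Y)\,,\qquad\beta_{Y\otimes U,V}=(c_{Y,N}\otimes W)(Y\otimes\beta_{U,V})\,. \]
Composing with $N\otimes e\otimes Y$ and using \eqref{eqcentral}, we obtain
\[ (b_N\otimes Y)(W\otimes\sigma_Y)(\phi_Y\otimes N)=c_{Y,N}(Y\otimes b_N)\,. \]
Now compose with $q_N\otimes Y$. This allows us to replace $b_N$ by $e\otimes N$ on both sides, and \eqref{eqcentral} yields
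\[ (q_N\otimes Y)\,\sigma_Y\,(Y\otimes e\otimes N)=c_{Y,L(N)}\,(Y\otimes q_N)(Y\otimes e\otimes N)\,. \]
Since $Y\otimes e\otimes N$ is an epimorphism, $q_N$ is a morphism $N\to jL(N)$ in $Z(\cA)$. Conversely, $b_N$ is natural in $N\in Z(\cA)$ and $b_{\widetilde X}=e\otimes X$. So every morphism $N\to\widetilde X$ in $Z(\cA)$ coequalizes $b_N$ and $e\otimes N$. Therefore $L$ is left adjoint to $j$, with unit $q$.

As the left adjoint of a module functor, $L$ is an oplax module functor. Because $j$ is fully faithful, the structure map $L(t\cdot N)\to t\cdot L(N)$ is invertible if and only if $L(t\cdot q_N)$ is. By cocontinuity, it suffices to check this for $t=\tr(X)$, which acts by $-\otimes\widetilde X$. The hexagon identities and the naturality of $c$ give $b_{N\otimes\widetilde X}=b_N\otimes X$. Hence $q_N\otimes X$ is the coequalizer defining $L(N\otimes\widetilde X)$, and $L$ inverts it. So $L$ is a module functor, and the counit $Lj\to\id_\cA$ is an isomorphism of module functors.
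\end{proof}

\begin{remark}
Condition (b) of Proposition~\ref{prophigman} is the dual basis condition for $\cA$ as a bimodule, which explains the term `smooth'. Proposition~\ref{propretract} exhibits $\cA$ as a retract of the free module $\cT$. Dualizability over $\Vect$, $\cR$ and $\cT$ are the three conditions for $3$-dualizability proposed in \cite[Remark~4.1.27]{lurie}. We do not use the cobordism hypothesis.
\end{remark}

\section{The extension result}

If $E$ and $E'$ are subsurfaces of $\partial M$ with disjoint interiors, a functional on $\cF(\partial M)$ restricts to $\cF(E)\boxtimes\cF(E')$. We write this restriction as a functional of two arguments.

\begin{definition}\label{defext}
An \emph{extension of $\hA$ to all three-manifolds} assigns to every three-manifold $M$ an isomorphism class of functionals $\Theta(M)$ on $\cF(\partial M)$, subject to two conditions:
\begin{enumerate}[label=(E\arabic*)]
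\item $\Theta$ is compatible with diffeomorphisms and disjoint unions, and $\Theta(H)\cong\Phi(H)$ for handlebodies.
\item For every surface $\Sigma$ there is an object $\Delta_\Sigma\in\cF(\Sigma\sqcup\bar\Sigma)$ with the following property. If $\partial M=E\cup(\Sigma\sqcup\bar\Sigma)$ and $M'$ arises from $M$ by gluing $\Sigma$ to $\bar\Sigma$, then the restriction of $\Theta(M')$ to $\cF(E)$ is isomorphic to $\Theta(M)(-,\Delta_\Sigma)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Extension result]\label{thmext}
For a cyclic framed $E_2$-algebra $\cA$ in $\PR$, the following are equivalent:
\begin{pnum}
\item The ansular functor $\hA$ extends to all three-manifolds.
\item The Higman map $\Psi$ is an equivalence.
\item $\cA$ is smooth.
\end{pnum}
In this case the extension is unique. It is part of a symmetric monoidal functor from the three-dimensional bordism category to the opposite of the homotopy category of $\PR$ that sends a closed surface $\Sigma$ to $\int_\Sigma\cA$.
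\end{theorem}

We use Juh\'asz's theorem \cite[Theorems~1.7 and 1.8]{juhasz}. Suppose we are given a symmetric monoidal functor on closed surfaces and diffeomorphisms, with values in any symmetric monoidal category, and a morphism for each handle attachment, compatibly with disjoint unions. These data extend to a symmetric monoidal functor on the bordism category if the following relations hold:
\begin{enumerate}[label=(J\arabic*)]
\item Isotopic diffeomorphisms induce the same morphism.
\item The handle morphisms are natural with respect to diffeomorphisms.
\item The morphisms of disjoint handles commute.
\item If the attaching sphere of an $(i+1)$-handle meets the belt sphere of an $i$-handle once and transversally, the composite of their morphisms is induced by the cancellation diffeomorphism.
\item For $i=1,2$, the morphism of an $i$-handle $D^i\times D^{3-i}$ does not change if the attaching map is precomposed with the reflection of the first coordinate in both factors.
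\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmext}]
Conditions (ii) and (iii) are equivalent by Proposition~\ref{prophigman}.

\medskip\noindent\emph{Step 1: Necessity.}
Let $\Theta$ be an extension. Apply the restriction of $\Phi(B)$ to an equatorial annulus to the second factor of $\Delta_C$, and call the result $\omega'\in\cT$. By (E1) and (E2), if $M'$ arises from $M$ by attaching a $2$-handle along $C\subset\partial M$, then
\begin{equation}\label{eqtwohandle}
\Theta(M')\cong\Theta(M)(-,\omega')\qquad\text{on the complement of $C$ in }\partial M .
\end{equation}
Take $M=C\times[0,1]$ and attach the handle along $C\times\{1\}$. Then $M'$ is a ball, and $C\times\{0\}$ is an equatorial annulus. By Lemma~\ref{lemalg}~(ii), the isomorphism \eqref{eqtwohandle} gives $\Psi(\omega')\cong I$. So (i) implies (ii) by Proposition~\ref{prophigman}.

\medskip\noindent\emph{Step 2: The handle maps.}
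From now on assume (ii) and (iii). For $0\le i\le3$ we define a local map
\[ h_i:\cF(D^i\times S^{2-i})\longrightarrow\cF(S^{i-1}\times D^{3-i})\,. \]
If a closed surface $\Sigma'$ arises from $\Sigma$ by attaching an $i$-handle, $h_i$ then induces a functor $\cF(\Sigma')\to\cF(\Sigma)$.

We set $h_0=\Phi(B)$, and $h_1$ was defined before Lemma~\ref{lemonehandle}. Since $\Psi$ is an equivalence, Lemma~\ref{lemrecog} provides a local map $h_2:\cF(D\sqcup D)\to\cF(C)$, unique up to isomorphism, with
\begin{equation}\label{eqhtwo}
\Phi(C\times[0,1])\circ h_2\cong\Phi(B)\,.
\end{equation}
Finally, put
\[ \lambda=L\Psi(\cO_C)\in\cA\,, \]
with $L$ from Proposition~\ref{propretract}. Let $h_3:\Vect\to\cF(S^2)$ be the object given by a disk labeled $\lambda$. Its isomorphism class does not depend on the position of the disk.

\medskip\noindent\emph{Step 3: The relations.}
We check (J1)--(J5) in the opposite of the homotopy category of $\PR$, where a diffeomorphism $d$ acts by $\cF(d^{-1})$. Relations (J1)--(J3) and the compatibility with disjoint unions hold because $\cF$ is functorial and the $h_i$ are local maps. The reflection in (J5) is an orientation-preserving diffeomorphism of the ball that respects the decomposition of its boundary. By the diffeomorphism invariance of $\Phi$, the local map $h_i$ and its conjugate correspond to the same functional $\Phi(B)$ in Lemma~\ref{lemrecog}. This proves (J5).

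For (J4) we may apply an isotopy, by (J1) and (J2). The two surgeries then take place inside a disk $D\subset\Sigma$ and turn it into a disk $D'$. We must show that the local map $h_ih_{i+1}:\cF(D')\to\cF(D)$ is induced by a diffeomorphism $D'\to D$ fixing the boundary; such a diffeomorphism is unique up to isotopy. By Lemma~\ref{lemrecog}, this is equivalent to
\begin{equation}\label{eqcancel}
\Phi(D\times[0,1])\circ h_i\circ h_{i+1}\cong\Phi(B)\,.
\end{equation}
\begin{itemize}
\item For $i=0$, the functional $\Phi(D\times[0,1])\circ h_0$ is $\Phi$ of two balls, and the $1$-handle joins them. So \eqref{eqcancel} follows from Lemma~\ref{lemonehandle}.
\item For $i=1$, Lemma~\ref{lemonehandle} shows that $\Phi(D\times[0,1])\circ h_1$ is $\Phi$ of a solid torus. The attaching circle of the $2$-handle meets a meridian once. Hence there is a diffeomorphism from this solid torus to $C\times[0,1]$ that carries the attaching annulus to $C\times\{1\}$. So \eqref{eqcancel} follows from \eqref{eqhtwo}.
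\item For $i=2$, we have $D=C\cup D_3$, where $C$ is the attaching annulus and $D_3$ is a disk. The $2$-handle replaces $C$ by disks $D_1$ and $D_2$, and the $3$-handle removes the sphere $D_2\cup D_3$. By (J5), it does not matter which of the two disks is called $D_1$. We may place the label $\lambda$ in $D_3$. Then $h_2h_3$ is the module functor
\[ \cF(D_1)\longrightarrow\cF(D)\,,\qquad X\longmapsto h_2(X\boxtimes I)\cdot\lambda\,, \]
where the dot is the action of $\cT$ on $\cF(D_3)=\cA$. Since $\cT$ is the free $\cT$-module on $\cO_C$, the module functor $t\mapsto t\cdot\lambda$ is isomorphic to $L\Psi$. Restricting \eqref{eqhtwo} to $D_1\cup\bar C\subset\partial B$ gives an isomorphism of module functors $\Psi h_2(-\boxtimes I)\cong j$. Therefore $h_2h_3\cong Lj\cong\id$.
\end{itemize}
We obtain a symmetric monoidal functor on the bordism category. Regarding $M$ as a bordism from $\emptyset$ to $\partial M$ defines $\Theta(M):\cF(\partial M)\to\Vect$.

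\medskip\noindent\emph{Step 4: The axioms.}
A handlebody is built from $0$- and $1$-handles, so (E1) follows from Lemma~\ref{lemonehandle}. For (E2), fix a handle decomposition of $\Sigma$, and write $M'=M\cup(\Sigma\times[0,1])$. The product of a $p$-handle of $\Sigma$ with $[0,1]$ is a three-dimensional $(p+1)$-handle, and all of these are attached away from $E$. The composite of their handle maps is a local map
\[ g:\cF(\partial\Sigma\times[0,1])\longrightarrow\cF(\Sigma\sqcup\bar\Sigma) \]
that does not depend on $M$, and $\Theta(M')\cong\Theta(M)\circ g$. So (E2) holds with $\Delta_\Sigma=g(\cO_{\partial\Sigma\times[0,1]})$.

\medskip\noindent\emph{Step 5: Uniqueness.}
We first note that a functional on a closed surface is determined, up to isomorphism, by its restriction to the complement of finitely many disks. Indeed, a functional on $\cF(E\cup\bar D)$ is a module functor $\cF(E)\to\cF(\bar D)^*\simeq\cA$. Its restriction to $E\cup\bar C\cong E$ is the composite with $j$, and $j$ has the left inverse $L$.

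Let $\Theta$ and $\Theta'$ be two extensions. The object $\omega'$ of Step~1 is the same for both, because $\Psi(\omega')\cong I$ and $\Psi$ is an equivalence. A three-manifold without closed components arises from a handlebody by attaching $2$-handles. By \eqref{eqtwohandle}, the preceding paragraph and induction, $\Theta$ and $\Theta'$ agree on such manifolds.

Now let $M$ be closed and connected, and let $M_n$ be $M$ with $n$ open balls removed. By (E2), there is an object $\nu\in\cF(S^2)$ whose insertion computes the effect on $\Theta$ of filling a boundary sphere with a ball. Let $\nu'$ be the corresponding object for $\Theta'$. Since $\Theta$ and $\Theta'$ agree on $M_1$ and $M_2$,
\[ \Theta(M)\cong\Theta'(M_1)(\nu)\cong\Theta'(M_2)(\nu,\nu')\cong\Theta(M_2)(\nu,\nu')\cong\Theta(M_1)(\nu')\cong\Theta'(M)\,. \qedhere \]
\end{proof}

\begin{corollary}\label{corheegaard}
Let $\cA$ be smooth, let $\omega=\Psi^{-1}(I)$, and let $M=H\cup_\Sigma H'$ be a Heegaard splitting of genus $g$ of a closed connected three-manifold. Then
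\[ \Theta(M)\cong\bigl(\Phi(H)\boxtimes\Phi(H')\bigr)(\Delta_\Sigma)\cong\Phi(H)(\omega,\dots,\omega,\lambda)\,. \]
Here $\omega$ is inserted along each of the $g$ curves of a complete meridian system of $H'$, and $\lambda$ in a disk. In particular, the isomorphism class of these vector spaces does not depend on the splitting. If $\cA$ is finite, they are finite-dimensional.
\end{corollary}

\begin{proof}
The first isomorphism is (E2). For the second, build $M$ from $H$ with $g$ $2$-handles and one $3$-handle, and note that $\Psi h_2(I\boxtimes I)\cong j(I)\cong I$.

Suppose that $\cA$ is finite. Then $\lambda$ is a quotient of $\Delta'\otimes\Delta''$ and hence has finite length. Choose an epimorphism $\Psi(\tr X)\to I$. As $I$ has finite length, it remains an epimorphism after replacing $X$ by a suitable subobject of finite length. By the proof of Proposition~\ref{prophigman}, $\omega$ is then a quotient of $\tr(X)$. So $\Theta(M)$ is a quotient of the finite-dimensional space $\hA(H;X,\dots,X,\lambda)$.
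\end{proof}

\section{The comparison result}\label{seccomp}

Let $\cC$ be an essentially small linear ribbon category. Let $\cI\subset\cC$ be a tensor ideal, that is, a full subcategory closed under retracts and under tensoring with objects of $\cC$. Then $\cI$ is closed under duals. Its free cocompletion $\cA=\Fun(\cI^{\mathrm{op}},\Vect)$ is a balanced braided category in $\PR$, whose unit is the restriction of $\cC(-,I)$ to $\cI$. Define $\eps$ by
\begin{equation}\label{eqeps}
\eps(P)=\cC(I,P)\qquad\text{for }P\in\cI .
\end{equation}
Then $\kappa(P,Q)\cong\cC(P^\vee,Q)$ is non-degenerate with copairing $\int^{P\in\cI}P\boxtimes P^\vee$, and $\theta_{P^\vee}=\theta_P^\vee$ gives the compatibility with the balancing. So $\cA$ is a cyclic framed $E_2$-algebra. For a compact unit, this is \cite[Proposition~3.6]{mwy}; see also \cite{yeral}.

The admissible skein module $\sk_\cI(M;X)$ is spanned by the $\cI$-labeled ribbon graphs in $M$ with boundary label $X$ that meet every component of $M$, modulo the admissible skein relations \cite{asm,bh}. The skein modules of cylinders are the morphism spaces of the skein category $\skcat_\cI(\Sigma)$. We need two results:
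\begin{itemize}
\item The category $\cF(\Sigma)$ is the free cocompletion of $\skcat_\cI(\Sigma)$ \cite[Theorem~3.10]{bh}. This equivalence is natural in $\Sigma$, with embeddings acting on skein categories through the skein modules of cylinders. Thus $\sk_\cI(M;-)$ extends to a functional $\Sk_\cI(M)$ on $\cF(\partial M)$.
\item If $M'$ arises from $M$ by gluing along a surface $\Sigma$, possibly with boundary, then gluing of ribbon graphs induces an isomorphism \cite[Theorem~3.1]{rst}
\begin{equation}\label{eqskeinexc}
\int^{P\in\skcat_\cI(\Sigma)}\sk_\cI(M;X,P,P^\vee)\cong\sk_\cI(M';X)\,.
\end{equation}
\end{itemize}

\begin{theorem}[Comparison result]\label{thmcomp}
Let $\cI$ and $\cA$ be as above.
\begin{pnum}
\item The cocompleted admissible skein modules of handlebodies form an ansular functor that is equivalent to $\hA$.
\item For every handlebody $H$ there is an isomorphism $\Phi(H)\cong\Sk_\cI(H)$ of functionals on $\cF(\partial H)$ that is compatible with diffeomorphisms. In particular, $\hA(H)\cong\sk_\cI(H)$ as representations of the handlebody group and as modules over the skein algebra $\operatorname{End}(\cO_{\partial H})$.
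\item $\cA$ is smooth, and $\Theta(M)\cong\Sk_\cI(M)$ for every three-manifold $M$.
\end{pnum}
\end{theorem}

\begin{proof}
(i) We argue as in \cite[Section~3]{mw}, but in $\PR$. The skein category of a disk is equivalent to $\cI$, so a handlebody with $n$ embedded disks defines a functional on $\cA^{\boxtimes n}$. Diffeomorphisms act on ribbon graphs, and isotopic ones act in the same way. The gluing isomorphisms are \eqref{eqskeinexc} for $\Sigma=D$. They are associative and equivariant because gluing of ribbon graphs is. This defines an ansular functor.

On a ball with labels $P_1,\dots,P_n$, where $n\ge1$, the graphical calculus identifies the skein module with $\cC(I,P_1\otimes\dots\otimes P_n)$. Under this identification, gluing is composition, and braids and twists act by $c$ and $\theta$. So the genus zero restriction is $\cA$ with the functional \eqref{eqeps}. The classification of ansular functors gives (i).

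(ii) Let $\varphi$ be an embedding of disks into $\partial H$, possibly empty. The presheaf $\varphi_*(P_1\boxtimes\dots\boxtimes P_n)$ is the skein module of $\partial H\times[0,1]$ with the labels $P_i$ at one end. Gluing this cylinder to $H$ and applying \eqref{eqskeinexc} and (i), we obtain
\[ \Sk_\cI(H)\varphi_*\cong\Sk_\cI(H^\varphi)\cong\hA(H^\varphi)\,. \]
We check that this is an isomorphism of cocones. If $\varphi$ is precomposed with an embedding of disks into disks, the structure isomorphism on the left is given by gluing thickened disks to $H^\varphi$. This is the gluing isomorphism of the ansular functor in (i). Isotopies of $\varphi$ and diffeomorphisms of $H$ act on the first two terms by moving ribbon graphs. The equivalence in (i) respects gluing and diffeomorphisms, so the two cocones are equivariantly isomorphic. The universal property of $\cF(\partial H)$ gives $\Sk_\cI(H)\cong\Phi(H)$. The last assertion follows by evaluation at $\cO_{\partial H}$.

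(iii) By (ii), $\Sk_\cI$ satisfies (E1). By \eqref{eqskeinexc}, it satisfies (E2) with $\Delta_\Sigma=\int^{P\in\skcat_\cI(\Sigma)}P\boxtimes P^\vee$. Now apply Theorem~\ref{thmext}.
\end{proof}

\begin{remark}
Let $\cC$ be a finite ribbon category and $\cI=\Proj\cC$. By \cite[Proposition~3.3]{mw}, $\cA$ is the ind-completion of $\cC$ with dualizing object $\alpha^{-1}$, so part (i) is the comparison theorem of \cite{mw}. By Lemma~\ref{lemrecog}, the module functors in \cite[Theorem~3.9]{mw} are equivalent to functionals on the closed boundary. Hence that theorem and its Corollaries~3.10 and 3.11 hold without unimodularity, provided that the dualizing object $\alpha^{-1}$ is used.
\end{remark}

\section{Rigidity}

We first show that an extension forces duals to exist as soon as compact projective objects are closed under the monoidal product.

\begin{theorem}\label{thmrigid}
Let $\cA$ be a cyclic framed $E_2$-algebra with enough compact projective objects. Then $\cA$ is cp-rigid if and only if $\hA$ extends to all three-manifolds and the compact projective objects are closed under $\otimes$.
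\end{theorem}

\begin{proof}
Suppose that $\cA$ is cp-rigid. For compact projective $P$ and $Q$, the functor $\cA(P\otimes Q,-)\cong\cA(P,-\otimes Q^\vee)$ is cocontinuous, so $P\otimes Q$ is compact projective. By \cite[Definition-Proposition~4.1]{bjs}, the right adjoint $\delta$ of $\mu$ is a cocontinuous bimodule functor. The counit $\mu\delta\to\id_\cA$ is an epimorphism because $\mu$ is essentially surjective. So $\cA$ is smooth, and Theorem~\ref{thmext} applies.

Conversely, suppose that $\cA$ is smooth, with $\delta$ and $e$ as before, and that the compact projective objects are closed under $\otimes$. For compact projective $P$, let $G(P)\in\cA$ be the result of applying $\cA(P,-)$ to the first factor of $\delta(I)$. Morphisms $P\boxtimes Y\to\delta(I)$ correspond to morphisms $Y\to G(P)$, and the universal ones $\pi_P:P\boxtimes G(P)\to\delta(I)$ are jointly epimorphic. Hence so are the morphisms
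\[ e_P=e\circ\mu(\pi_P):P\otimes G(P)\longrightarrow I\,. \]

Fix a compact projective object $Q$, and consider the composite
\[ (Q\otimes P)\boxtimes G(P)\xrightarrow{\ Q\cdot\pi_P\ }Q\cdot\delta(I)\cong\delta(I)\cdot Q\,. \]
Since $Q\otimes P$ is compact projective, it is the composite of $\id\boxtimes f$ and $\pi_{Q\otimes P}\cdot Q$ for a morphism $f:G(P)\to G(Q\otimes P)\otimes Q$. Applying $\mu$ and using \eqref{eqcentral}, we find
\begin{equation}\label{eqzigzag}
Q\otimes e_P=(e_{Q\otimes P}\otimes Q)(Q\otimes P\otimes f)\,.
\end{equation}

Let $[Q,-]$ be the right adjoint of $Q\otimes-$, and put $F=[Q,I]\otimes Q$. Let $\tau:F\to[Q,Q]$ be the canonical morphism and $u:I\to[Q,Q]$ the unit. The morphism $e_{Q\otimes P}$ corresponds to a morphism $P\otimes G(Q\otimes P)\to[Q,I]$, so \eqref{eqzigzag} says that $u\,e_P$ factors through $\tau$. Let $F_0$ be the pullback of $\tau$ and $u$. Every $e_P$ factors through $F_0\to I$, which is therefore an epimorphism.

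We finish with a classical argument from Morita theory. The algebra $[Q,Q]$ acts on $[Q,I]$ from the left and on $Q$ from the right, hence on $F$ from both sides. Evaluation of the two middle factors defines a product $F\otimes F\to F$. This product is $\tau\otimes F$ followed by the left action, and it is also $F\otimes\tau$ followed by the right action. Restrict it to $\ker\tau\otimes F_0$. By the first description, the restriction is zero. By the second, it is the epimorphism $\ker\tau\otimes F_0\to\ker\tau$ followed by the inclusion into $F$. So $\ker\tau=0$, and $F_0\to I$ is an isomorphism.

Thus $u$ lifts to a morphism $I\to[Q,I]\otimes Q$. Together with the evaluation, it satisfies one zigzag identity by construction, and the other by the universal property of $[Q,I]$. So $Q$ has a dual, which is two-sided because $\cA$ is braided.
\end{proof}

\begin{corollary}\label{corexact}
A finite ribbon Grothendieck-Verdier category with exact monoidal product is rigid if and only if its ansular functor extends to all three-manifolds.
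\end{corollary}

\begin{proof}
If the category is rigid, Theorem~\ref{thmrigid} applies. Conversely, let $\mathsf D$ be the Grothendieck-Verdier duality. For projective $P$ and $Q$, the functor $Y\mapsto\cA(P\otimes Q,Y)\cong\cA(P,\mathsf D(Q\otimes\mathsf D^{-1}Y))$ is exact, so $P\otimes Q$ is projective. If the ansular functor extends, all projective objects have duals by Theorem~\ref{thmrigid}. Let $P_1\to P_0\to X\to0$ be a projective presentation. By exactness of $\otimes$,
\[ [X,I]\otimes Y\cong\ker\bigl([P_0,I]\otimes Y\to[P_1,I]\otimes Y\bigr)\cong[X,Y]\,, \]
so $X$ has a dual.
\end{proof}

\begin{remark}
The dualizing object is arbitrary in Corollary~\ref{corexact}. For instance, the ansular functor of a non-unimodular finite ribbon category with its rigid duality extends. So does the one of the Drinfeld center of any pivotal finite tensor category, with the cyclic structure of \cite{mwcenter}.

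Finiteness cannot be dropped. Let $\cA$ be the symmetric category of all representations of an infinite discrete group $\Gamma$, with trivial balancing and with $\eps$ given by coinvariants; compare \cite[Example~3.9]{mwy}. The regular representation is compact projective and has no dual. If $\delta$ is induction along the diagonal $\Gamma\to\Gamma\times\Gamma$, then $W=k[\Gamma]$ with the conjugation action, and its half braiding is given by the $\Gamma$-grading. The coefficient of the neutral element is an epimorphism $W\to I$ in $Z(\cA)$, so $\cA$ is smooth.
\end{remark}

We now construct finite examples that are smooth but not cp-rigid. They imitate the line with a doubled origin: we glue two copies of a cp-rigid category along an `open' part.

Let $\cC_0$ be a non-semisimple finite ribbon category. Let $\cC\subset\cC_0$ be the full subcategory of the objects $I^{\oplus r}\oplus P$ with $P$ projective. It is a ribbon category with finitely many indecomposable objects. Put
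\[ \cB=\Fun(\cC^{\mathrm{op}},\Vect)\,,\qquad\cU=\Fun\bigl((\Proj\cC_0)^{\mathrm{op}},\Vect\bigr)\,. \]
By Section~\ref{seccomp}, $\cB$ is a smooth cyclic framed $E_2$-algebra, and $\cU$ is the ind-completion of $\cC_0$. The restriction functor $\rho:\cB\to\cU$ preserves limits and colimits. It is the cocontinuous extension of the inclusion $\cC\subset\cU$, hence a balanced braided monoidal functor. Its left adjoint $\ell$ is fully faithful and sends a projective object to the presheaf that it represents. The canonical map
\begin{equation}\label{eqproj}
\ell(\rho b\otimes u)\longrightarrow b\otimes\ell u\qquad(b\in\cB,\ u\in\cU)
\end{equation}
is an isomorphism, since it is one on representable presheaves.

Let $\cA=\cB\times_\cU\cB$ be the category of pairs $a=(a_1,a_2)$ with an isomorphism $\rho a_1\cong\rho a_2$. It is abelian and balanced braided, with all operations formed componentwise. Define $\eps(a)$ as the pushout of
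\[ \eps_\cB(a_1)\longleftarrow\eps_\cB(\ell\rho a_1)\cong\eps_\cB(\ell\rho a_2)\longrightarrow\eps_\cB(a_2)\,. \]

\begin{theorem}\label{thmexample}
The pair $(\cA,\eps)$ is the ind-completion of a finite ribbon Grothendieck-Verdier category with $\operatorname{End}(I)=k$. It has a projective object of finite length without a dual, and $\hA$ extends to all three-manifolds.
\end{theorem}

\begin{proof}
The projections $\rho_1,\rho_2:\cA\to\cB$ are monoidal, cocontinuous and jointly faithful. They have the fully faithful left adjoints
\[ \ell_1(b)=(b,\ell\rho b)\,,\qquad\ell_2(b)=(\ell\rho b,b)\,. \]
By \eqref{eqproj}, the canonical maps $\ell_i(\rho_ia\otimes b)\to a\otimes\ell_ib$ are isomorphisms. So $\ell_i$ is an $\cA$-bimodule functor, and the counit $\ell_i\rho_i\to\id_\cA$ is a morphism of bimodule functors.

\medskip\noindent\emph{Finiteness.}
The objects $\ell_iX$, for $i=1,2$ and $X\in\cC$ indecomposable, are finitely many compact projective generators of $\cA$. The morphism spaces between them are the finite-dimensional spaces $\cC(X,Y)$ and $\int^{P\in\Proj\cC_0}\cC(X,P)\otimes\cC(P,Y)$. So $\cA$ is the category of modules over a finite-dimensional algebra. An object has finite length if and only if both components take finite-dimensional values. These objects include the unit and are closed under $\otimes$. Moreover, $\operatorname{End}(I)=k\times_kk=k$.

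\medskip\noindent\emph{The cyclic structure.}
The functional $\eps$ is a quotient of $\eps_\cB\rho_1\oplus\eps_\cB\rho_2$, so it inherits the compatibility with the balancing. For $a=\ell_ib$, one leg of the pushout is invertible, and hence $\eps\ell_i\cong\eps_\cB$. For $X\in\cC$ this gives isomorphisms
\begin{equation}\label{eqpairing}
\kappa(\ell_iX,a)\cong\kappa(a,\ell_iX)\cong\eps_\cB(\rho_ia\otimes X)\cong\cB(X^\vee,\rho_ia)\cong\cA(\ell_iX^\vee,a)\,,
\end{equation}
natural in $a$. Consider the cocontinuous functor $\kappa^\sharp:\cA\to\cA^*$ with $\kappa^\sharp(a)=\kappa(a,-)$. By \eqref{eqpairing}, it is faithful, and it sends the objects $\ell_iX$ to the compact projective generators $\cA(\ell_iX^\vee,-)$ of $\cA^*$. By the Yoneda lemma and \eqref{eqpairing},
\[ \cA^*(\kappa^\sharp\ell_iX,\kappa^\sharp a)\cong\kappa(a,\ell_iX^\vee)\cong\cA(\ell_iX,a)\,. \]
If $a$ is one of the generators, $\kappa^\sharp$ is therefore an injective map between morphism spaces of the same finite dimension. So $\kappa^\sharp$ is fully faithful on generators, and hence an equivalence. As $\cA$ is dualizable, $\kappa$ is non-degenerate. The equivalence restricts to objects of finite length, so these form a ribbon Grothendieck-Verdier category by \cite{cyclic}.

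\medskip\noindent\emph{Smoothness.}
Let $\mu_\cB\delta_\cB\to\id_\cB$ be an epimorphism of bimodule functors. Define the $\cA$-bimodule functor
\[ \delta=\bigoplus_{i=1,2}(\ell_i\boxtimes\ell_i)\,\delta_\cB\,\rho_i\,. \]
The canonical morphism of bimodule functors $\ell_i\mu_\cB\to\mu(\ell_i\boxtimes\ell_i)$ is invertible, because $\ell_ib\otimes\ell_ib'\cong\ell_i(\rho_i\ell_ib\otimes b')\cong\ell_i(b\otimes b')$. We obtain morphisms of bimodule functors
\[ \mu\delta\cong\bigoplus_i\ell_i\mu_\cB\delta_\cB\rho_i\longrightarrow\bigoplus_i\ell_i\rho_i\longrightarrow\id_\cA\,. \]
The first arrow is an epimorphism because $\ell_i$ is cocontinuous, and the second because $\rho_1$ and $\rho_2$ are jointly faithful. So $\cA$ is smooth, and $\hA$ extends by Theorem~\ref{thmext}.

\medskip\noindent\emph{Failure of rigidity.}
The unit of $\cB$ is representable, so $P_i=\ell_i(I_\cB)$ is projective of finite length. The functor $\ell_0:\cU\to\cA$ with $\ell_0(u)=(\ell u,\ell u)$ is cocontinuous and fully faithful, and $P_1\otimes P_2\cong\ell_0(I_\cU)$. As $\cC_0$ is not semisimple, the projective cover of its unit does not split. Applying $\ell_0$ gives a non-split epimorphism onto $P_1\otimes P_2$, so this object is not projective. If $P_2$ had a dual, then $\cA(P_1\otimes P_2,-)\cong\cA(P_1,-\otimes P_2^\vee)$ would preserve epimorphisms. Hence $P_2$ has no dual.
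\end{proof}

\begin{remark}
Vertex operator algebras produce cyclic framed $E_2$-algebras \cite{mwsing}, and these need not be cp-rigid; the triplet algebra $\mathcal W_{2,3}$ is an example \cite[Example~3.8]{mwy}. Theorem~\ref{thmexample} shows that this alone does not prevent an extension to all three-manifolds. For a finite category, Theorem~\ref{thmext} reduces the question to linear algebra: for a projective generator $P$, the images of the morphisms $\Delta'\otimes P\otimes\Delta''\to I$ in the Drinfeld center must span $I$. We have not decided this for $\mathcal W_{2,3}$.
\end{remark}

\end{document}
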